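\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Co}{\mathcal{C}^{o}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\begin{center}
{\Large\bf Regular representations and Huang-Lepowsky tensor functors\\[2pt] by transposition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Li's theorem on the regular representations of a vertex operator algebra $V$. The theorem constructs weak $V\otimes V$-modules $\D_{P(z)}(W)$ and $\D_{Q(z)}(W)$ that represent intertwining maps, extends the tensor functors of Huang and Lepowsky to $V\otimes V$-modules, and shows that the two constructions are adjoint for rational $V$. Its hard part is the Jacobi identity on certain subspaces of dual spaces. We obtain this identity, in all cases at once, by transposing the Jacobi identity of the given module. This is made possible by an explicit factor that removes the pole of a test function on the diagonal and changes neither a product of vertex operators nor its transpose.
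\end{abstract}

\section{Introduction}

Fix a vertex operator algebra $V$ and a nonzero complex number $z$, and let $X$ stand for either of the punctured spheres $P(z)$ and $Q(z)$ of Huang and Lepowsky [HL1--3]. In [Li1, Li2], Li attached to a weak $V$-module $W$ a subspace $\D_X(W)$ of $W^*$, and to a weak $V\otimes V$-module $A$ a subspace $\tilde T'_X(A)$ of $A^*$. The main result of [Li2] has four parts. First, $\D_X(W)$ is a weak $V\otimes V$-module and $\tilde T'_X(A)$ is a weak $V$-module. Second, for a $V$-module $W$, the $X$-intertwining maps $A\to\overline W$ can be identified both with the homomorphisms $A\to\D_X(W')$ and with the homomorphisms $W'\to\tilde T'_X(A)$. Third, an $X$-tensor product is a universal to a functor $\F_X$ made from $\D_X$. Fourth, for rational $V$ the $X$-tensor functor extends to a functor $T_X$ on $V\otimes V$-modules, with right adjoint $\F_X$. We prove all four parts, with no added hypothesis, as Theorem \ref{tmodules}, Theorem \ref{tmaps}, Corollary \ref{cuniversal} and Theorem \ref{tadjoint}.

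The difficulty lies in the first part. The original proofs, in [HL2] and [Li1, Li2], are computations in formal calculus. They treat the two actions on $\D_X(W)$, their commutativity and the action on $\tilde T'_X(A)$ separately, and they pass between $P(z)$ and $Q(z)$ by changes of coordinates. Gui and Zhang [GZ] unified these constructions on compact Riemann surfaces, using single and double propagation of partial conformal blocks. The closest work to ours is that of Gibney and Krashen [GK], whose Section 5.4 also treats these dual modules. Their defect-erasure theorem starts from commuting smooth Lie algebra actions at the marked points of a curve. It says that if the Borcherds identity holds at one point, then its defects at the other points vanish in the coinvariants. A different representing object, assembled from intertwining operators, was constructed by Gao and Yang [GY].

Our argument needs neither propagation nor a theorem on defects. Split the punctures into sets $I$ and $J$, and let $M$ carry module structures at the points of $I$. For a rational function $f$ that is regular off the punctures, sum the residues of $f(x)Y(v,x)$ over $I$, and let minus the transpose of this operator act on $M^*$. The Jacobi identity involves test functions $h(x,y)$ with a pole, say of order $k$, on the diagonal. If there is no pole, the identity transposes for trivial reasons. If there is one, choose a rational function $\varphi$ whose zeros form $J$ and whose poles form $I$, and replace $h$ by
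\[
h_N=\left(1-\frac{\varphi(y)^N}{\varphi(x)^N}\right)^{k}h .
\]
This has no pole on the diagonal. It tends to $h$ when $y$ is close to $J$, and also when $x$ is close to $I$, and these are exactly the two expansions that transposition exchanges. This one observation (Lemma \ref{lkey}) gives the Jacobi identities at the points of $J$ together with the commutativity between them. It is written for the sphere, which is all that Li's theorem requires, whereas [GZ] and [GK] cover every genus.

The classical model is the contragredient module of [FHL], which is the case $I=\{\infty\}$, $J=\{0\}$, $\varphi=x$. The framework around Lemma \ref{lkey} is also known. Taking smooth vectors in a dual space and extending the action by density goes back to Kazhdan and Lusztig [KL]. Operators labelled by rational functions appear in [HL1], and their use with the residue theorem is standard for conformal blocks [FB]. Viewing the sphere as a cover by means of $\varphi$ is reminiscent of Gui's work [G] on permutation-twisted modules. To our knowledge, the use of $h_N$ to transpose the Jacobi identity is new. The proofs rely only on standard facts from [FHL] and, for a finiteness statement in Section 6, on the correspondence between intertwining maps and intertwining operators [HL1, HL3].

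Section 2 restates the module axioms with rational test functions, and Section 3 transposes them. Section 4 identifies the outcome with $\D_X(W)$ and $\tilde T'_X(A)$. Intertwining maps are treated in Section 5 and the tensor functors in Section 6.

\section{Weak modules on a punctured sphere}

Our terminology is that of [FHL]. A $V$-module is an ordinary module, and a weak module need not be graded. We recall two standard facts. For a linear map $Y:V\to(\End M)[[x,x^{-1}]]$, put
\[
Y^o(v,x)=Y\bigl(e^{xL(1)}(-x^{-2})^{L(0)}v,x^{-1}\bigr).
\]
Then $(Y^o)^o=Y$. Moreover, $Y$ is a weak module structure if and only if $Y^o(\mathbf 1,x)=1$, $Y^o(v,x)M\subset M((x^{-1}))$ for all $v$, and
\begin{multline}\label{eopp}
x_0^{-1}\delta\Bigl(\frac{x-y}{x_0}\Bigr)Y^o(v,y)Y^o(u,x)
-x_0^{-1}\delta\Bigl(\frac{y-x}{-x_0}\Bigr)Y^o(u,x)Y^o(v,y)\\
=y^{-1}\delta\Bigl(\frac{x-x_0}{y}\Bigr)Y^o(Y(u,x_0)v,y).
\end{multline}
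This is the reversible substitution that defines contragredient modules ([FHL], Proposition 5.3.1 and the proof of Theorem 5.2.1). Secondly, a weak $V\otimes V$-module structure is a pair $(Y_1,Y_2)$ of commuting weak $V$-module structures, with $Y(u\otimes v,x)=Y_1(u,x)Y_2(v,x)$ ([FHL], Section 4.6; the argument uses no grading).

Let $S$ be a finite subset of $\C\cup\{\infty\}$ containing $\infty$, and let $R$ be the algebra of rational functions of $x$ with no pole outside $S$. Put $t_s=x-s$ for finite $s$, $t_\infty=x^{-1}$, and $K_s=\C((t_s))$. We write $\Res_sf$ for the residue of $f\,dx$ at $s$, so that $\Res_\infty f$ is \emph{minus} the coefficient of $x^{-1}$. We also write $f^{[i]}=\frac1{i!}(d/dx)^if$.

Let $T$ be a nonempty proper subset of $S$. The ring $K_T=\prod_{s\in T}K_s$ has the product of the $t_s$-adic topologies, and Laurent expansion embeds $R$ in it. Modules and their duals are given the discrete topology.

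\begin{lem}\label{ldense}
$R$ is dense in $K_T$.
\end{lem}

\begin{proof}
After a M\"obius transformation we may suppose that $\infty\in S\setminus T$. Given $f\in K_T$, choose a polynomial $d$ with zeros only in $T$ such that $d\cdot f$ has no poles. By the Chinese remainder theorem $d\cdot f$ is a limit of polynomials. Divide these by $d$.
\end{proof}

\begin{de}
A \emph{$T$-action} on a vector space $M$ is a bilinear map $V\times K_T\to\End M$, $(v,f)\mapsto v(f)$, such that $f\mapsto v(f)m$ is continuous for all $v$ and $m$. Equivalently, it is a family of linear maps $Y_s:V\to\Hom(M,M((t_s)))$, $s\in T$, with
\[
v(f)=\sum_{s\in T}\Res_s f_s\,Y_s(v,x).
\]
We call $M$ a \emph{$T$-module} if there are mutually commuting weak $V$-module structures $Y^{(s)}$ on $M$, $s\in T$, such that $Y_s(v,x)=Y^{(s)}(v,x-s)$ for finite $s$ and $Y_\infty=(Y^{(\infty)})^o$ if $\infty\in T$.
\end{de}

Thus a $T$-module is a weak $V$-module if $|T|=1$, and a weak $V\otimes V$-module if $|T|=2$. By Lemma \ref{ldense}, to give a $T$-action it is enough to give the operators $v(f)$ for $f\in R$, subject to continuity for the topology of $K_T$. Likewise, a linear map between $T$-modules is a homomorphism as soon as it commutes with these operators.

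Consider a $T$-action on $M$ and a finite sum $h(x,y)$ of terms $f(x)g(y)(x-y)^n$, with $f,g\in K_T$ and $n\in\Z$. For $u,v\in V$ define
\begin{equation}\label{eE}
E^+_{u,v}(h)m=\sum_{r,s\in T}\Res_{x=r}\Res_{y=s}\,h(x,y)\,Y_r(u,x)Y_s(v,y)m,
\end{equation}
where in the $(r,s)$ term $h$ is expanded in the field $\C((t_r(x)))((t_s(y)))$. This makes sense because $\Res_{y=s}h\,Y_s(v,y)m$ is a finite sum $\sum_ja_j(x)m_j$ with $a_j\in K_r$, $m_j\in M$; the $(r,s)$ term is then $\sum_ju(a_j)m_j$. The product in the other order is
\[
E^-_{u,v}(h(x,y))=E^+_{v,u}(h(y,x)).
\]
Two properties are immediate from the definition.
\begin{itemize}
\item[(E1)] If $h=f(x)g(y)$, then $E^+_{u,v}(h)=u(f)v(g)$ and $E^-_{u,v}(h)=v(g)u(f)$.
\item[(E2)] Given $v$ and $m$, we have $E^+_{u,v}(h)m=0$ whenever the expansions of $h$ in (\ref{eE}) have high enough order in $t_s(y)$. The same holds for $E^-$, with $u$ and $x$ in place of $v$ and $y$.
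\end{itemize}

\begin{prop}\label{paxioms}
A $T$-action is a $T$-module structure if and only if, for all $u,v\in V$, $f,g\in R$ and $n\in\Z$, we have $\mathbf 1(f)=\sum_{s\in T}\Res_sf$ and
\begin{equation}\label{eJ}
E^+_{u,v}(h)-E^-_{u,v}(h)=\sum_{i\ge0}(u_{n+i}v)(f^{[i]}g),
\qquad h=f(x)g(y)(x-y)^n .
\end{equation}
\end{prop}

\begin{proof}
By density, the first condition says that $Y_s(\mathbf 1,x)=1$ for each $s$.

Applied to a fixed $m$, each term of (\ref{eJ}) is continuous in $f\in K_T$ and in $g\in K_T$ separately. For $E^+$, continuity in $g$ is (E2), and for fixed $g$ the value is a finite sum $\sum_j u(fa_j)m_j$. The case of $E^-$ is symmetric, and the right side is a finite sum. Hence (\ref{eJ}) holds for all $f,g\in R$ if and only if it holds for all $f,g\in K_T$, that is, if and only if it holds for $f=t_r^a\in K_r$ and $g=t_s^b\in K_s$, for all $r,s\in T$ and $a,b\in\Z$.

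For $r=s\neq\infty$ these identities are the coefficients of the Jacobi identity. For $r=s=\infty$ they are the coefficients of (\ref{eopp}). Indeed, $\Res_x\Res_y\Res_{x_0}f(x)g(y)x_0^n$ turns the left side of (\ref{eopp}) into $E^-_{u,v}(h)-E^+_{u,v}(h)$, and its right side into minus the right side of (\ref{eJ}).

For $r\ne s$ the right side of (\ref{eJ}) is zero, and the case $n=0$ says that $Y_r$ and $Y_s$ commute. Conversely, if they commute, then $Y_r(u,x)Y_s(v,y)m$ has order bounded below in both $t_r(x)$ and $t_s(y)$. Since $x-y$ is invertible in $\C[[t_r(x),t_s(y)]][t_r(x)^{-1},t_s(y)^{-1}]$, the two expansions of $h$ coincide. So the left side of (\ref{eJ}) vanishes for every $n$.
\end{proof}

\section{The weak module $\D(M)$}

In this section $S=I\sqcup J$ with $I$ and $J$ nonempty, and $M$ is an $I$-module.

\begin{de}
For $v\in V$ and $f\in R$, let $v(f)$ act on $M^*$ by
\begin{equation}\label{edual}
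\la v(f)\alpha,m\ra=-\la\alpha,v(f)m\ra .
\end{equation}
Let $\D(M)$ consist of those $\alpha\in M^*$ such that, for each $v\in V$, we have $v(f)\alpha=0$ for all $f\in R$ close enough to $0$ in $K_J$.
\end{de}

\begin{lem}
The operators (\ref{edual}) preserve $\D(M)$, and so define a $J$-action on it.
\end{lem}

\begin{proof}
The transpose of the case $n=0$ of (\ref{eJ}) is
\[
u(f)v(g)\alpha=v(g)u(f)\alpha+\sum_{i\ge0}(u_iv)(f^{[i]}g)\alpha .
\]
For fixed $u,v,g$ and $\alpha\in\D(M)$, each of the finitely many terms on the right vanishes when $f$ is close to $0$ in $K_J$. Thus $v(g)\alpha\in\D(M)$.
\end{proof}

We can now form $E^\pm$ on $\D(M)$ at the points of $J$, and on $M$ at the points of $I$. The next lemma is the main step of the paper. We identify $R\otimes R$ with the span of the functions $f(x)g(y)$, $f,g\in R$.

\begin{lem}\label{lkey}
Let $k\geq0$ and $h\in(x-y)^{-k}(R\otimes R)$. For $u,v\in V$, $\alpha\in\D(M)$ and $m\in M$,
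\[
\la E^\pm_{u,v}(h)\alpha,m\ra=\la\alpha,E^\mp_{u,v}(h)m\ra .
\]
\end{lem}

\begin{proof}
By symmetry it suffices to treat the upper signs. For $h\in R\otimes R$ the claim follows from (E1) and (\ref{edual}). In general, put
\[
\varphi(x)=\prod_{q\in J\setminus\{\infty\}}(x-q)^{|I|}\prod_{p\in I\setminus\{\infty\}}(x-p)^{-|J|},
\qquad \rho=\frac{\varphi(y)}{\varphi(x)}.
\]
The function $\varphi$ is a unit of $R$, with a zero at each point of $J$ and a pole at each point of $I$. As $\rho\in R\otimes R$ equals $1$ on the diagonal, $x-y$ divides $1-\rho^N$ in $R\otimes R$. Hence $h_N=(1-\rho^N)^kh$ lies in $R\otimes R$, and the claim holds for $h_N$.

Now $h_N-h$ is a linear combination of $\rho^{N}h,\dots,\rho^{kN}h$. The function $\rho$ has positive order in $t_q(y)$ for each $q\in J$, and positive order in $t_p(x)$ for each $p\in I$. So for large $N$, (E2) gives both $E^+_{u,v}(h_N)\alpha=E^+_{u,v}(h)\alpha$ and $E^-_{u,v}(h_N)m=E^-_{u,v}(h)m$.
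\end{proof}

\begin{thm}\label{tD}
$\D(M)$ is a $J$-module. If $N$ is any $J$-module, then a linear map $\psi:N\to M^*$ is a homomorphism into $\D(M)$ if and only if
\begin{equation}\label{einv}
\la\psi(v(f)b),m\ra+\la\psi(b),v(f)m\ra=0
\end{equation}
for all $v\in V$, $f\in R$, $b\in N$ and $m\in M$.
\end{thm}

\begin{proof}
We apply Proposition \ref{paxioms}. On $\D(M)$ we have $\mathbf 1(f)=-\sum_{p\in I}\Res_pf=\sum_{q\in J}\Res_qf$ by the residue theorem. For $h=f(x)g(y)(x-y)^n$ with $f,g\in R$, Lemma \ref{lkey} and (\ref{eJ}) on $M$ give
\begin{align*}
\la(E^+_{u,v}(h)-E^-_{u,v}(h))\alpha,m\ra
&=-\la\alpha,(E^+_{u,v}(h)-E^-_{u,v}(h))m\ra\\
&=-\sum_{i\ge0}\la\alpha,(u_{n+i}v)(f^{[i]}g)m\ra
=\sum_{i\ge0}\la(u_{n+i}v)(f^{[i]}g)\alpha,m\ra .
\end{align*}
This is (\ref{eJ}) on $\D(M)$.

Condition (\ref{einv}) says that $\psi$ commutes with $v(f)$ for all $v$ and $f\in R$. Such a map takes values in $\D(M)$, because $f\mapsto v(f)b$ is continuous on $K_J$, and it is then a homomorphism by density. The converse is clear.
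\end{proof}

The transpose of a homomorphism of $I$-modules commutes with the operators (\ref{edual}). Thus $\D$ is a contravariant functor from $I$-modules to $J$-modules.

\section{The weak modules $\D_X(W)$ and $\tilde T'_X(A)$}

From now on $S=\{\infty,0,z\}$, so that $R=\C[x,x^{-1},(x-z)^{-1}]$. The definitions of Li and of Huang and Lepowsky are phrased with rational functions and with delta functions. The following well-known lemma translates them.

\begin{lem}\label{lres}
For a triple $(g_\infty,g_0,g_z)\in K_\infty\times K_0\times K_z$ the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\sum_{s\in S}\Res_sfg_s=0$ for all $f\in R$;
\item[\rm(ii)] the $g_s$ are the expansions of one element of $R$;
\item[\rm(iii)] with $g_z$ written as a series in $x_0=t_z$,
\begin{equation}\label{edelta}
x_0^{-1}\delta\Bigl(\frac{x-z}{x_0}\Bigr)g_\infty(x)
-x_0^{-1}\delta\Bigl(\frac{z-x}{-x_0}\Bigr)g_0(x)
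=z^{-1}\delta\Bigl(\frac{x-x_0}{z}\Bigr)g_z(x_0).
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
Applying $\Res_x\Res_{x_0}x^ax_0^b$ to (\ref{edelta}) gives (i) for $f=x^a(x-z)^b$, and these functions span $R$. So (i) and (iii) are equivalent. The residue theorem shows that (ii) implies (i). Assume (i). After subtracting an element of $R$, given by partial fractions, we may suppose that $g_0$ and $g_z$ are regular and that $g_\infty$ vanishes at $\infty$. Then the choices $f=x^j$, $j\ge0$, give $g_\infty=0$, and the choices $f=(x-s)^{-j}$, $j\geq1$, give $g_s=0$ for $s=0,z$.
\end{proof}

We call such a triple \emph{global}.

\begin{lem}\label{lglobal}
Let $M$ be an $I$-module, $J=S\setminus I$ and $\alpha\in M^*$. Then $\alpha\in\D(M)$ if and only if for each $v\in V$ there are series $G_q\in M^*((t_q))$, $q\in J$, such that for every $m\in M$ the series
\[
\la\alpha,Y_p(v,x)m\ra\quad(p\in I),\qquad \la G_q,m\ra\quad(q\in J)
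\]
form a global triple. In that case $G_q=Y_q(v,x)\alpha$.
\end{lem}

\begin{proof}
By Lemma \ref{lres}(i), the condition says that $v(f)\alpha=\sum_{q\in J}\Res_qfG_q$ for all $f\in R$. Such series exist exactly when $f\mapsto v(f)\alpha$ is continuous for the topology of $K_J$, and they are unique by density.
\end{proof}

We place a weak $V$-module $(W,Y)$ and a weak $V\otimes V$-module $(A,Y_1,Y_2)$ at complementary subsets of $S$, according to the table
\[
\begin{array}{c|ccc}
X & Y & Y_1 & Y_2\\ \hline
P(z) & \infty & z & 0\\
Q(z) & z & \infty & 0
\end{array}
\]
Once $X$ is chosen, this gives a meaning to $\D(W)$ and $\D(A)$. Next we recall the spaces to be compared with them.

\begin{de}[{[Li1, Li2]}]
The space $\D_{P(z)}(W)$ consists of the $\alpha\in W^*$ such that each series $\la\alpha,Y^o(v,x)w\ra$ is the expansion at $\infty$ of an element of $R$ whose pole orders at $z$ and $0$ have a bound independent of $w$. The expansions of this element at $z$ and at $0$ define $\la Y^L(v,x-z)\alpha,w\ra$ and $\la Y^R(v,x)\alpha,w\ra$.

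The space $\D_{Q(z)}(W)$ consists of the $\alpha\in W^*$ such that each series $\la\alpha,Y(v,x-z)w\ra\in K_z$ is the expansion at $z$ of an element of $R$ whose pole orders at $\infty$ and $0$ have a bound independent of $w$. The expansions of this element at $\infty$ and at $0$ define $\la(Y^L)^o(v,x)\alpha,w\ra$ and $\la Y^R(v,x)\alpha,w\ra$.
\end{de}

The second paragraph is Definitions 3.1 and 3.6 of [Li2], with the variable shifted by $z$.

\begin{de}[{[HL1, HL3, Li2]}]
For $\lambda\in A^*$, $v\in V$ and $a\in A$, consider (\ref{edelta}) with $g_0=\la\lambda,Y_2(v,x)a\ra$ and
\[
\begin{array}{lll}
g_\infty=\la(Y'_X)^o(v,x)\lambda,a\ra, & g_z=\la\lambda,Y_1(v,x_0)a\ra & \text{if } X=P(z),\\[3pt]
g_\infty=\la\lambda,Y_1^o(v,x)a\ra, & g_z=\la Y'_X(v,x_0)\lambda,a\ra & \text{if } X=Q(z).
\end{array}
\]
Taking $\Res_{x_0}$ in the first case, and $\Res_x$ in the second, gives an equation that expresses $Y'_X$ through $Y_1$ and $Y_2$. This equation defines $Y'_X$ on all of $A^*$. The space $\tilde T'_X(A)$ consists of the $\lambda$ such that $Y'_X(v,x)\lambda\in A^*((x))$ and the full identity (\ref{edelta}) holds, for all $v$ and $a$.
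\end{de}

For $P(z)$ this is the compatibility condition of [HL3] and [Li2] after the involution $Y\mapsto Y^o$. Under that involution the truncation condition becomes $(Y'_X)^o(v,x)\lambda\in A^*((x^{-1}))$ for all $v$.

\begin{thm}\label{tmodules}
Let $W$ be a weak $V$-module, $A$ a weak $V\otimes V$-module, and $X=P(z)$ or $Q(z)$. Then $\D_X(W)=\D(W)$ and $\tilde T'_X(A)=\D(A)$, with the same vertex operators. Consequently $(\D_X(W),Y^L\otimes Y^R)$ is a weak $V\otimes V$-module and $(\tilde T'_X(A),Y'_X)$ is a weak $V$-module.
\end{thm}

\begin{proof}
The definition of $\D_X(W)$ and of its operators is the criterion of Lemma \ref{lglobal} in the form (ii) of Lemma \ref{lres}. Indeed, the bound on the pole order at $q$ says that the expansions at $q$, which are linear in $w$, come from an element $G_q$ of $W^*((t_q))$.

Now use the form (iii). If $\lambda\in\tilde T'_X(A)$, then the criterion holds with $G_\infty=(Y'_X)^o(v,x)\lambda$ or $G_z=Y'_X(v,t_z)\lambda$, respectively. Conversely, if the criterion holds with some $G_q$, then taking the residue of (\ref{edelta}) shows that $G_q$ is this series, so $\lambda\in\tilde T'_X(A)$. The last assertion follows from Theorem \ref{tD}.
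\end{proof}

\section{$V\otimes V$-homomorphisms and intertwining maps}

Let $A$ be a weak $V\otimes V$-module and $W$ a $V$-module, with contragredient $W'$ and completion $\overline W=(W')^*$. We pair the defining identities of [HL1, HL3, Li2] with $w'\in W'$. They then say that a linear map $F:A\to\overline W$ is an \emph{$X$-intertwining map} when (\ref{edelta}) holds, for all $v$, $a$ and $w'$, with $g_0=\la F(Y_2(v,x)a),w'\ra$ and
\[
\begin{array}{lll}
g_\infty=\la F(a),Y^o(v,x)w'\ra, & g_z=\la F(Y_1(v,x_0)a),w'\ra & \text{if } X=P(z),\\[3pt]
g_\infty=\la F(Y_1^o(v,x)a),w'\ra, & g_z=\la F(a),Y(v,x_0)w'\ra & \text{if } X=Q(z).
\end{array}
\]
Write $\mathcal M_X(A,W)$ for the space of these maps. Transposition $F\mapsto F^t$, where $\la F^t(w'),a\ra=\la F(a),w'\ra$, is a bijection from $\Hom(A,\overline W)$ to $\Hom(W',A^*)$.

\begin{thm}\label{tmaps}
A linear map $F:A\to\overline W$ is an $X$-intertwining map if and only if it is a $V\otimes V$-homomorphism into $\D_X(W')$, and if and only if $F^t$ is a $V$-homomorphism into $\tilde T'_X(A)$. Thus
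\[
\Hom_{V\otimes V}(A,\D_X(W'))=\mathcal M_X(A,W)\cong\Hom_V(W',\tilde T'_X(A)),
\]
naturally in $A$ and $W$.
\end{thm}

\begin{proof}
Place $W'$ and $A$ as in the table. By Lemma \ref{lres}, $F$ is an $X$-intertwining map if and only if
\[
\la F(v(f)a),w'\ra+\la F(a),v(f)w'\ra=0
\]
for all $v$, $a$, $w'$ and $f\in R$. This is condition (\ref{einv}) for $F$, with $M=W'$, and it is also condition (\ref{einv}) for $F^t$, with $M=A$. Apply Theorems \ref{tD} and \ref{tmodules}.
\end{proof}

Let $\Co$ be the category of (ordinary) $V\otimes V$-modules on which $L(0)\otimes1$ and $1\otimes L(0)$ act semisimply. It is closed under quotients and finite direct sums. As in [Li2], let $\F_X(W)$ be the sum of the submodules of $\D_X(W')$ that belong to $\Co$, and let $T'_X(A)$ be the sum of the ordinary submodules of $\tilde T'_X(A)$. Since $\D$ is a functor, so are $\F_X$ and $T'_X$. For a homomorphism $\eta$ of $V$-modules, $\F_X(\eta)$ is the restriction of $\overline\eta=(\eta')^*$. If $A$ is a sum of objects of $\Co$, then Theorem \ref{tmaps} becomes
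\begin{equation}\label{ehom}
\Hom_{V\otimes V}(A,\F_X(W))=\mathcal M_X(A,W)\cong\Hom_V(W',T'_X(A)).
\end{equation}
This applies to $A=W_1\otimes W_2$ for any $V$-modules $W_1$ and $W_2$, as one sees by decomposing each factor according to its weights modulo $\Z$.

Let $F\in\mathcal M_X(W_1\otimes W_2,W)$. The pair $(W,F)$ is an \emph{$X$-tensor product} of $W_1$ and $W_2$ if, for every $V$-module $W_3$, each $G\in\mathcal M_X(W_1\otimes W_2,W_3)$ equals $\overline\eta\circ F$ for a unique $\eta\in\Hom_V(W,W_3)$.

\begin{coro}\label{cuniversal}
$(W,F)$ is an $X$-tensor product of $W_1$ and $W_2$ if and only if it is a universal from $W_1\otimes W_2$ to the functor $\F_X$.
\end{coro}

\begin{proof}
By (\ref{ehom}), the condition says that each homomorphism $W_1\otimes W_2\to\F_X(W_3)$ equals $\F_X(\eta)\circ F$ for a unique $\eta$. This is the definition of a universal.
\end{proof}

\section{Huang-Lepowsky's tensor functors}

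In this section $V$ is \emph{rational in the sense of Huang and Lepowsky}. That is, it has finitely many irreducible modules $U_1,\dots,U_d$ up to isomorphism, all $V$-modules are completely reducible, and the fusion rules of irreducible modules are finite. Since weight spaces are finite-dimensional, each $V$-module is then a finite direct sum of the $U_i$.

\begin{lem}\label{lsplit}
Each $A$ in $\Co$ is a finite direct sum of modules $U_i\otimes U_j$.
\end{lem}

\begin{proof}
An eigenspace of $1\otimes L(0)$ is an ordinary $V$-module under $Y_1$, because its weight spaces lie in those of $A$, with weights shifted by a constant. Likewise an eigenspace of $L(0)\otimes1$ is an ordinary $V$-module under $Y_2$. Hence $(A,Y_1)$ is a direct sum of copies of the $U_i$, and Schur's lemma gives
\[
A\cong\bigoplus_iU_i\otimes H_i,\qquad H_i=\Hom_V(U_i,(A,Y_1)),
\]
where $V$ acts on $H_i$ through $Y_2$. Evaluation at a nonzero homogeneous vector of $U_i$ embeds $H_i$ in an eigenspace of $L(0)\otimes1$. So $H_i$ is an ordinary $V$-module, and is a finite direct sum of the $U_j$.
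\end{proof}

We use the following result of Huang and Lepowsky ([HL1], Proposition 4.7; [HL3], Proposition 12.2). For $V$-modules $W_1,W_2,W_3$, the space $\mathcal M_X(W_1\otimes W_2,W_3)$ is isomorphic to the space of intertwining operators of type $\binom{W_3}{W_1\,W_2}$ if $X=P(z)$, and of type $\binom{W_1'}{W_3'\,W_2}$ if $X=Q(z)$.

\begin{prop}\label{pfinite}
If $W$ is a $V$-module and $A$ belongs to $\Co$, then $\F_X(W)$ belongs to $\Co$ and $T'_X(A)$ is a $V$-module.
\end{prop}

\begin{proof}
By Lemma \ref{lsplit} and the result just quoted, the spaces (\ref{ehom}) are finite-dimensional for every $A$ in $\Co$ and every $V$-module $W$. By Lemma \ref{lsplit} again, $\F_X(W)$ is a quotient of
\[
\bigoplus_{i,j}\Hom_{V\otimes V}(U_i\otimes U_j,\F_X(W))\otimes(U_i\otimes U_j),
\]
which therefore belongs to $\Co$. Similarly, $T'_X(A)$ is a quotient of $\bigoplus_i\Hom_V(U_i,T'_X(A))\otimes U_i$, which is a $V$-module by (\ref{ehom}) with $W=U_i'$.
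\end{proof}

We may thus define a functor from $\Co$ to the category of $V$-modules by $T_X(A)=(T'_X(A))'$.

\begin{thm}\label{tadjoint}
Let $V$ be rational in the sense of Huang and Lepowsky, and let $X=P(z)$ or $Q(z)$. Then $\F_X$ is a right adjoint of $T_X$. For $V$-modules $W_1$ and $W_2$, the module $T_X(W_1\otimes W_2)$, together with the unit of the adjunction, is their $X$-tensor product.
\end{thm}

\begin{proof}
By Proposition \ref{pfinite}, taking contragredients identifies $\Hom_V(W',T'_X(A))$ with $\Hom_V(T_X(A),W)$. So (\ref{ehom}) gives an isomorphism
\[
\Hom_V(T_X(A),W)\cong\Hom_{V\otimes V}(A,\F_X(W)),
\]
natural in $A$ and $W$. The unit at $W_1\otimes W_2$ is a universal to $\F_X$, so Corollary \ref{cuniversal} gives the last assertion.
\end{proof}

For $P(z)$, this is the direction of the adjunction stated in the abstract and introduction of [Li2]. In the wording of Theorem 6.14 there, the two functors are interchanged.

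\begin{thebibliography}{FHL}

\bibitem[FB]{FB} E. Frenkel and D. Ben-Zvi, \emph{Vertex Algebras and Algebraic Curves}, 2nd ed., Math. Surveys Monogr. 88, Amer. Math. Soc., 2004.

\bibitem[FHL]{FHL} I. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic approaches to vertex operator algebras and modules, \emph{Mem. Amer. Math. Soc.} 104 (1993), no. 494.

\bibitem[G]{G} B. Gui, Genus-zero permutation-twisted conformal blocks for tensor product vertex operator algebras: the tensor-factorizable case, preprint, 2021.

\bibitem[GK]{GK} A. Gibney and D. Krashen, Propagation of vacua and its generalizations as a Galois-type correspondence, arXiv:2612.49443.

\bibitem[GY]{GY} X. Gao and C. Yang, Representability of intertwining operators for weak modules of vertex operator algebras, arXiv:2611.20048.

\bibitem[GZ]{GZ} B. Gui and H. Zhang, Analytic conformal blocks of $C_2$-cofinite vertex operator algebras I: propagation and dual fusion products, arXiv:2305.10180.

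\bibitem[HL1]{HL1} Y.-Z. Huang and J. Lepowsky, A theory of tensor products for module categories for a vertex operator algebra, I, \emph{Selecta Math. (N.S.)} 1 (1995), 699--756.

\bibitem[HL2]{HL2} Y.-Z. Huang and J. Lepowsky, A theory of tensor products for module categories for a vertex operator algebra, II, \emph{Selecta Math. (N.S.)} 1 (1995), 757--786.

\bibitem[HL3]{HL3} Y.-Z. Huang and J. Lepowsky, A theory of tensor products for module categories for a vertex operator algebra, III, \emph{J. Pure Appl. Algebra} 100 (1995), 141--171.

\bibitem[KL]{KL} D. Kazhdan and G. Lusztig, Tensor structures arising from affine Lie algebras, I, II, \emph{J. Amer. Math. Soc.} 6 (1993), 905--947, 949--1011.

\bibitem[Li1]{Li1} H. Li, Regular representations of vertex operator algebras, I, arXiv:math/9908108.

\bibitem[Li2]{Li2} H. Li, Regular representations and Huang-Lepowsky's tensor functors for vertex operator algebras, arXiv:math/0103090.

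\end{thebibliography}

\end{document}
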